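# Outdated Feedback Keeps Its Full Multiplexing Gain in Short Coherence Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter with $K$ antennas can deliver about $K/\ln K$ degrees of freedom to $K$ receivers even if it learns each channel state only after that state has changed. This figure assumes that every receiver is told all channel coefficients for free. When the coefficients must be learned from pilots and forwarded over the downlink, existing schemes need a coherence time $T$ of roughly $K^2$ symbols, and so stall at roughly $\sqrt T$ degrees of freedom. We show that this square-root limit is not fundamental. In the Rayleigh block-fading broadcast channel with no prior channel knowledge at any node, and with feedback that arrives after each block has ended, the sum degrees of freedom equal $(1+o(1))K/\ln K$ whenever $T\ge K^{3/2}$. With enough antennas and receivers, $\Omega((T/\ln T)^{2/3})$ degrees of freedom are achievable, with all downlink overhead included. The scheme groups past blocks according to the differences of their channel matrices. This lets it serve almost all $K$ receivers from about $\sqrt K$ antennas, which leaves few coefficients to forward.

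## I. Introduction

Multiuser beamforming needs the transmitter to know the current channel. If the receivers move quickly, their reports describe a channel that no longer exists. Maddah-Ali and Tse [1] showed that such reports still support

$$\frac{K}{1+\frac12+\cdots+\frac1K}$$

degrees of freedom with $K$ antennas and $K$ single-antenna receivers. In their scheme a receiver decodes with the help of signals overheard by other receivers, so it must know their channels as well as its own. This knowledge has two costs on the downlink:

- *Training:* each active antenna needs one pilot symbol per coherence block.
- *Dissemination:* coefficients measured at one receiver must be forwarded to others.

Training takes $K$ symbols of each block, which is harmless once $T\gg K$. Dissemination is far more expensive. A block has $K^2$ coefficients, and multicasting them takes about $K^2$ channel uses. Sending each coefficient only to the receivers that need it gives a similar requirement. The payload then grows by a factor of about $1+K/T$ in each of about $K$ phases.

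These overheads have been studied before. The two-receiver case is discussed in [1, Sec. III-D]. Xu, Andrews and Jafar [2] charge for the feedback link but not for dissemination. Downlink overheads are evaluated in [3]–[5], and [5] optimizes the number of active receivers. These works analyze the scheme of [1] and its variants. To our knowledge, no scheme was known, for any $c>0$, that retains $K/\ln K$ degrees of freedom when $T\le K^{2-c}$, or that achieves $T^{1/2+c}$ degrees of freedom.

Does the channel itself require a coherence time of about $K^2$? We show that it does not. We use the noncoherent block-fading model, in which any channel knowledge must be paid for with channel uses. Our main result is that for $T\ge K^{3/2}$ the sum degrees of freedom are

$$\left(1-O\big((\ln K)^{-1/3}\big)\right)\frac{K}{\ln K}.$$

To first order, this is the value with free channel knowledge at all receivers. At $T=K^{3/2}$, the accounting above gives only about $K^{3/4}$.

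Why can the overhead be reduced? The scheme has two parts. The first runs only $j$ phases of the kind used in [1]. It turns private messages into messages wanted by $j$ receivers each, at a relative overhead of about $jK/T$. After this, $K/j$ streams suffice to give every receiver something that it wants.

The second part delivers these streams from only $K/j$ antennas. Each block now has $K^2/j$ relevant coefficients, so the relative overhead is about $K^2/(jT)$. The two overheads balance at $j\approx\sqrt K$. The main task is to design the second part so that using few antennas costs almost no time.

We do not determine the shortest sufficient coherence time. The outer bound requires $T$ to be at least of order $K/\ln K$, and the exponents between $1$ and $3/2$ remain open.

Section II gives the model and the results. Section III describes the scheme, and Section IV proves the converse. Section V discusses related techniques, and Section VI concludes.

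## II. Problem Formulation and Main Results

A transmitter with $M$ antennas serves $K\ge2$ single-antenna receivers. Time is divided into blocks of $T\ge2$ symbols. In block $b$, receiver $k$ observes the row vector

$$y_k[b]=h_k[b]\,X[b]+n_k[b]\in\mathbb C^{1\times T}.$$

Here $X[b]\in\mathbb C^{M\times T}$, and each of its columns has squared norm at most $P$. All entries of all $h_k[b]\in\mathbb C^{1\times M}$ and $n_k[b]$ are independent $\mathcal{CN}(0,1)$ variables. No node is given any channel realization.

The transmitter learns the outputs of block $b$ through noiseless feedback after that block has ended. Thus $X[b]$ depends on the messages and on the outputs of blocks $1,\dots,b-1$. Each receiver decodes from its own outputs alone. In particular, it does not hear the feedback of the others.

Receiver $k$ wants an independent uniform message $W_k$. Let $C(P)$ be the sum capacity, in bits per channel use, and define

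$$\mathsf{DoF}(M,K,T)=\liminf_{P\to\infty}\frac{C(P)}{\log P}.$$

We write $\log$ for the base-two logarithm, and $\eta_n=1+\frac12+\cdots+\frac1n$, with $\eta_0=0$.

**Theorem 1.** *Let $j,p,m_1,\dots,m_{j-1}$ be positive integers such that $jp\le K$, $p\le\min\{M,T-1\}$ and $m_i\le\min\{M,K-i,T-1\}$. Then*

$$\frac1{\mathsf{DoF}(M,K,T)}\le\prod_{i=1}^{j-1}\frac{T}{T-m_i}\left[\sum_{i=1}^{j-1}\frac1{i\,m_i}+\frac{1+\eta_{p-1}}{jp}\cdot\frac{T}{T-p}\left(1+\frac{jp^2}{T-1}\right)\right].\tag{1}$$

The converse combines the argument of [1] with a result of Zheng and Tse [6].

**Theorem 2.** *For all $M,K,T$,*

$$\limsup_{P\to\infty}\frac{C(P)}{\log P}\le\min\left\{\frac K{\eta_K},\frac T4\right\}.$$

Suitable parameters, given in the Appendix, yield the following two consequences.

**Corollary 1.** *Uniformly over $M\ge K$ and $T\ge K^{3/2}$,*

$$\mathsf{DoF}(M,K,T)=\left(1-O\big((\ln K)^{-1/3}\big)\right)\frac K{\ln K}\qquad\text{as }K\to\infty .$$

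**Corollary 2.** *There is an absolute constant $c>0$ such that, for all $M\ge K$ and all $T$,*

$$\mathsf{DoF}(M,K,T)\ge c\,\min\left\{\frac K{\ln K},\left(\frac T{\ln T}\right)^{2/3}\right\}.$$

## III. Achievable Scheme for Theorem 1

After some preliminaries, we describe the second part of the scheme, first for three groups and then in general. We then add the first part. Throughout this section $M,K,T$ are fixed and $\lambda=\ln P$. Asymptotic notation refers to $P\to\infty$ unless stated otherwise.

### A. Messages of Higher Order and Pilot Blocks

As in [1], a message has *order $i$* if $i$ receivers want it. Suppose that every set of $i$ receivers has an independent message, and that all these messages have the same rate. Let $D_i$ be the lower limit of their largest achievable total rate divided by $\log P$. We work with the cost

$$u_i=\frac1{iD_i}.$$

This is the time spent per symbol of $\log P$ bits and per receiver that wants it. Clearly $\mathsf{DoF}\ge1/u_1$.

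A *pilot block with $m$ antennas*, where $m<T$, has the form

$$X=\big[\sqrt P\,I_m,\ Z\big],\qquad Z\in\mathbb C^{m\times(T-m)},$$

with the other antennas silent. In such a block, $h_k$ denotes the channel from the active antennas. Dividing the first $m$ outputs of receiver $k$ by $\sqrt P$ gives an estimate $\hat h_k$. Its entries are independent $\mathcal{CN}(0,1+1/P)$ variables, independent of $Z$. These estimates are the only feedback that the scheme uses.

**Lemma 1.** *Let the entries of $Z$ be independent and uniform over the points of $\lambda\mathbb Z[\mathrm i]$ of modulus at most $\sqrt{P/m}$. Let $H$ be the $m\times m$ channel matrix to some $m$ receivers. If $V-HX$ is bounded in probability as $P\to\infty$, then*

$$I(Z;V)\ge m(T-m)(1-o(1))\log P.$$

*Proof.* Write $V=[\sqrt P\,G,\ V']$. Both $\sqrt P(G-H)$ and $V'-GZ$ are bounded in probability. Since $H$ is almost surely invertible, $G^{-1}V'-Z$ is also bounded in probability. The constellation spacing tends to infinity, so rounding $G^{-1}V'$ recovers $Z$ with probability tending to one. Each entry of $Z$ takes $P^{1-o(1)}$ values, and Fano's inequality gives the claim. ∎

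Take $m=1$ and $V=y_k$. All receivers have the same marginal channel, so one code serves them all. A common message can therefore be sent reliably at rate

$$\frac{T-1}{T}(1-o(1))\log P.\tag{2}$$

To *multicast* some bits will mean to send them with such a code.

### B. Achievable Scheme for Three Groups

Consider three disjoint groups of receivers, of any size, and three active antennas. For this example we ignore noise and overhead, and treat a block as one time slot.

A vector $z\in\mathbb C^3$ holds one symbol for each group. Receiver $k$ wants $f_kz$, where $f_k$ is the unit row vector of its group. We call $f_k$ a *demand* on $z$. Fix a small $\epsilon>0$.

**Stage One.** The transmitter sends many such vectors, once each. It then looks back for pairs $z_0,z_1$ whose channels satisfy

$$g_{1,k}=g_{0,k}+\epsilon f_k\qquad\text{for every receiver }k.$$

A small shift barely changes the channel distribution. In a long run, nearly all vectors can therefore be paired, to any fixed precision.

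Put $v=z_1-z_0$. The difference of the two outputs at receiver $k$ is

$$g_{1,k}z_1-g_{0,k}z_0=g_{1,k}v+\epsilon f_kz_0.$$

We make two observations:

- If receiver $k$ is given $g_{1,k}v$, it obtains $f_kz_0$.
- If it is also given $f_kv$, it obtains $f_kz_1$.

Thus two vectors with one demand per receiver have been replaced by one vector with two demands per receiver.

**Stage Two.** Each new vector is sent once. The transmitter looks for triples $z_0,z_1,z_2$ that carry identical demands $f_{1,k},f_{2,k}$, and whose channels satisfy $g_{l,k}=g_{0,k}+\epsilon f_{l,k}$ for $l=1,2$.

As before, the value $g_{l,k}(z_l-z_0)$ gives receiver $k$ the value $f_{l,k}z_0$. It is therefore enough to deliver the two old demands and one new demand on each of $z_1-z_0$ and $z_2-z_0$. Three vectors have been replaced by two.

**Stage Three.** The remaining vectors are multicast in full, which meets every demand on them.

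Six original vectors contain 18 symbols. They take six slots in stage one, three in stage two and six in stage three. The scheme thus delivers $18/15=6/5$ symbols per slot, regardless of the size of the groups.

### C. Achievable Scheme for $p$ Groups

In general, stage $w$ replaces $w+1$ vectors by $w$ vectors and adds one demand per receiver. We now include noise, pilots and dissemination.

**Lemma 2.** *If $jp\le K$ and $p\le\min\{M,T-1\}$, then*

$$u_j\le\frac{1+\eta_{p-1}}{jp}\cdot\frac T{T-p}\left(1+\frac{jp^2}{T-1}\right).$$

*Proof.* Fix $p$ disjoint groups of $j$ receivers, and let $A=jp$. Set

$$\delta=P^{-1/2},\qquad\epsilon=\lambda^{-2},\qquad\Delta=\lambda^{2p}.$$

Let $[\,\cdot\,]$ denote entrywise rounding to the grid $\delta\mathbb Z[\mathrm i]$. Let $\mathcal G$ be the finite set of $A\times p$ grid matrices whose real and imaginary parts are at most $\lambda$ in absolute value.

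**Items.** For $1\le w\le p$, an *item of stage $w$* consists of:

- a matrix $Z\in(\Delta\mathbb Z[\mathrm i])^{p\times(T-p)}$, with real and imaginary parts at most $2^{w-1-p}\sqrt{P/p}$ in absolute value;
- a *demand list* $(F_1,\dots,F_w)$ of $A\times p$ matrices, with entries of modulus at most $2\lambda$.

Let $f_{l,k}$ be row $k$ of $F_l$. Receiver $k$ needs estimates of $f_{1,k}Z,\dots,f_{w,k}Z$. The amplitude bound ensures that every column of $Z$ meets the power constraint.

One *run* of the scheme begins with $N$ items of stage one. Row $a$ of each $Z$ carries the symbols of group $a$, and $f_{1,k}$ is the unit vector of the group of receiver $k$. Each symbol ranges over $P^{1-o(1)}$ values.

**Stage $w$, for $1\le w<p$.** Each item is sent in one pilot block with $p$ antennas. The transmitter stacks the $A$ estimates into a matrix $\hat H$ and computes $G=[\hat H]$. The *label* of the item is $G$ if $G\in\mathcal G$, and a special symbol otherwise.

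For a given demand list, put $S_0=0$ and $S_l=[\epsilon F_l]$ for $1\le l\le w$. A *matched tuple* consists of items $Z_0,\dots,Z_w$ with this demand list, whose labels $G_0,\dots,G_w$ lie in $\mathcal G$ and satisfy

$$G_l=G_0+S_l,\qquad l=1,\dots,w.\tag{3}$$

The transmitter selects disjoint matched tuples by a fixed rule, specified below. Each tuple produces $w$ items of stage $w+1$:

$$U_l=Z_l-Z_0\quad\text{with demand list }(F_1,\dots,F_w,G_l),\qquad l=1,\dots,w.\tag{4}$$

These obey the bounds for stage $w+1$. Items in no selected tuple are *leftovers*. By induction, stage $w$ has at most $N/w$ items, and we reserve $\lfloor N/w\rfloor$ blocks for it.

**Final multicast.** The transmitter multicasts all labels, the matrices of all leftovers, and the matrices of all items of stage $p$. From the labels, every receiver reconstructs all tuples and all demand lists.

**Few items are left over.** Fix a stage, and condition on the earlier ones. Consider the $n$ items that share a given demand list. Before sending them, assign $n'=\lfloor n/(w+1)\rfloor$ of them to each of the roles $0,\dots,w$.

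For every grid matrix $G$, form as many tuples as possible by taking, for each $l$, an item of role $l$ with label $G+S_l$. Items are taken in their order of transmission. Different choices of $G$ use different items.

Let $\mu$ be the probability mass function of $[\hat H]$, and let $\nu=\mu\mathbf 1_{\mathcal G}$. For fixed $P$ there are finitely many labels and demand lists. By Chebyshev's inequality, as $N\to\infty$ the number of tuples is

$$n'\sum_G\min_{0\le l\le w}\nu(G+S_l),$$

up to an error that is $o(N)$ in probability. Moreover,

$$\sum_G\min_l\nu(G+S_l)\ \ge\ 1-\sum_{l=0}^w\sum_G\big(\mu(G)-\nu(G+S_l)\big)^+\ \ge\ 1-\sum_{l=0}^w\big(\tau_l+\mu(\mathcal G^c)\big),$$

where $\tau_l$ is the total variation distance between $\mu$ and its shift by $S_l$.

Rounding commutes with a shift by a grid matrix. Hence $\tau_l$ is at most the distance between the laws of $\hat H$ and $\hat H+S_l$. Their divergence is $\|S_l\|_F^2/(1+1/P)$ nats, so Pinsker's inequality gives

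$$\tau_l\le\|S_l\|_F=O(1/\lambda),$$

uniformly over demand lists. Also $\mu(\mathcal G^c)\to0$.

We can therefore choose $\xi(P)\to0$, and then $N=N(P)$, so that a run has at most $\xi N$ leftovers in total with probability at least $1-1/\lambda$. We reserve multicast capacity for that many leftovers. If there are more, the run is declared to have failed.

**Decoding.** Receiver $k$ works backward through the stages. It knows its demands exactly on leftovers and on items of stage $p$.

Consider a matched tuple of stage $w$. Let $g_{l,k}$ be row $k$ of $G_l$. Let $y_{l,k}$ be the data part of the output of receiver $k$ in the block that carried $Z_l$, and write

$$y_{l,k}=g_{l,k}Z_l+e_{l,k}.$$

Condition on the input symbols and on all estimates $\hat H$ of the run. This fixes every item and every tuple. In each block, the conditional law of $h_k-\hat h_k$ is Gaussian with mean $-\hat h_k/(P+1)$ and covariance $I/(P+1)$.

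For a matched item, $\|\hat h_k\|=O(\lambda)$ and $\|\hat h_k-g_{l,k}\|=O(\delta)$. The columns of $Z_l$ have norm at most $\sqrt P$. Hence every entry of $e_{l,k}$ has conditional second moment $O(1)$, uniformly in the conditioning.

By (3) and (4),

$$y_{l,k}-y_{0,k}=g_{l,k}U_l+\epsilon f_{l,k}Z_0+e'_{l,k}.$$

Here $e'_{l,k}$ is $e_{l,k}-e_{0,k}$ plus row $k$ of $(S_l-\epsilon F_l)Z_0$. Its entries also have conditional second moment $O(1)$. For $1\le l,t\le w$, we obtain

$$f_{l,k}Z_0=\epsilon^{-1}\big(y_{l,k}-y_{0,k}-g_{l,k}U_l-e'_{l,k}\big),\qquad f_{l,k}Z_t=f_{l,k}Z_0+f_{l,k}U_t.\tag{5}$$

Both $g_{l,k}U_l$ and $f_{l,k}U_t$ are demands of stage $w+1$. The receiver substitutes its estimates of them into (5) and drops $e'_{l,k}$.

Let $\sigma_w$ be the largest conditional root-mean-square error of an estimated entry at stage $w$. Then

$$\sigma_p=0,\qquad\sigma_w\le\sigma_{w+1}+\lambda^2\big(\sigma_{w+1}+O(1)\big).$$

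It follows that $\sigma_1=O(\lambda^{2p-2})=o(\Delta)$. By Chebyshev's inequality, rounding recovers each desired symbol with error probability $o(1)$. This remains true when failed runs are included.

**Reliable communication.** Independent runs form a memoryless channel with one input array per group. With independent uniform inputs, Fano's inequality shows that each receiver obtains

$$N(T-p)(1-o(1))\log P$$

bits of mutual information per run about the array of its group. Independent random codebooks across many runs achieve this rate, with the other groups treated as noise. No pilot block depends on the success of the final multicast. The multicast bits of all runs can therefore be sent together at the end, with vanishing error probability.

**Counting.** Per run, the pilot blocks occupy at most $NT\eta_{p-1}$ channel uses. In units of $(1+o(1))\log P$ bits, the multicast contains at most:

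- $N\eta_{p-1}Ap$ for the labels;
- $(N/p)\,p(T-p)=N(T-p)$ for the items of stage $p$;
- $\xi Np(T-p)$ for the leftovers.

Each of the $A$ receivers obtains $N(T-p)$ symbols. Time sharing over all choices of the groups gives every set of $j$ receivers the same rate. Using (2) and $\xi\to0$, we get

$$u_j\le\frac1A\left[\eta_{p-1}\frac T{T-p}\left(1+\frac{Ap}{T-1}\right)+\frac T{T-1}\right].$$

The lemma follows because $A=jp$ and $T/(T-1)\le T/(T-p)$. ∎

**Remark.** Without overhead, the cost is about $(\ln p)/(jp)$. It decreases with the number $jp$ of receivers although only $p$ antennas are active. Tuples are formed only after their blocks have been sent, so the transmitter never needs a current channel state.

### D. Raising the Order of the Messages

The first part of the scheme is the exchange of overheard equations from [1]. We use it in a quantized form, in the manner of [7], so that the channel coefficients travel with the equations.

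**Lemma 3.** *If $1\le m\le\min\{M,K-i,T-1\}$, then*

$$u_i\le\frac T{T-m}\left(\frac1{im}+u_{i+1}\right).$$

*Proof.* Consider disjoint sets of receivers $\mathcal S$ and $\mathcal R$, with $|\mathcal S|=i$ and $|\mathcal R|=m$. For each such pair, the transmitter sends an equal share of the message for $\mathcal S$ in $n$ pilot blocks with $m$ antennas. It uses a random codebook drawn from the distribution in Lemma 1.

Let $Q$ clip real and imaginary parts to $[-\lambda\sqrt P,\lambda\sqrt P]$ and round them to integers. For each block and each $r\in\mathcal R$, the transmitter computes

$$q_r=Q(\hat h_rX).$$

This takes $T(1+o(1))\log P$ bits to describe, and it has two properties.

- *The vectors $q_r$, $r\in\mathcal R$, suffice for decoding.* Clipping has probability $o(1)$, so $q_r-h_rX$ is bounded in probability. By Lemma 1, the memoryless channel from $Z$ to $(q_r)_{r\in\mathcal R}$ supports $m(T-m)(1-o(1))\log P$ bits per block.

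- *Receiver $r$ can learn $q_r$ at negligible cost.* We have $\mathbb E\|y_r-\hat h_rX\|^2\le2T$, and clipping does not increase distances. Hence $q_r-Q(y_r)$ is an integer vector with bounded second moment, and $H(q_r\mid Q(y_r))=O(1)$. By the Slepian–Wolf theorem [8], multicasting $O(1)$ bits per block lets receiver $r$ recover its sequence of vectors $q_r$, with vanishing error as $n\to\infty$.

Now let $\mathcal U$ be a set of $i+1$ receivers. For $r\in\mathcal U$, let $V_{\mathcal U,r}$ be the bit string formed by all $q_r$ from blocks with $\mathcal S=\mathcal U\setminus\{r\}$ and $r\in\mathcal R$. All these strings have the same length.

Fix $r_0\in\mathcal U$. The $i$ strings

$$V_{\mathcal U,r}\oplus V_{\mathcal U,r_0},\qquad r\in\mathcal U\setminus\{r_0\},$$

form a message of order $i+1$ for $\mathcal U$. Each member of $\mathcal U$ knows one of the original strings, so this message gives it all of them.

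A receiver in $\mathcal S$ belongs to $\mathcal S\cup\{r\}$ for every $r\in\mathcal R$. It therefore obtains all the vectors $q_r$ that it needs, and it can decode.

The new messages are sent in fresh blocks with a code for order $i+1$. We first add to them independent uniform strings known to all nodes, which makes them uniform and independent. These strings and the random codebooks can afterward be fixed without increasing the average error probability.

Each pilot block carries $m(T-m)$ symbols of order $i$, takes $T$ channel uses, and generates $\frac i{i+1}mT$ symbols of order $i+1$. Thus

$$\frac1{D_i}\le\frac{T+\frac i{i+1}\cdot\frac{mT}{D_{i+1}}}{m(T-m)}.$$

Dividing by $i$ proves the lemma. ∎

### E. General Proof of Theorem 1

Apply Lemma 3 with $m=m_i$ for $i=1,\dots,j-1$. Every factor $T/(T-m_i)$ exceeds one, so

$$u_1\le\prod_{i=1}^{j-1}\frac T{T-m_i}\left[\sum_{i=1}^{j-1}\frac1{i\,m_i}+u_j\right].$$

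Lemma 2 and the bound $\mathsf{DoF}\ge1/u_1$ now give (1). ∎

### F. Implementation Issues

Each stage uses feedback only from earlier stages. Any fixed feedback delay of more than one block therefore gives the same degrees of freedom.

At most $K^2$ pilot samples are fed back per block. In the range of Corollary 1, this is a vanishing fraction of the roughly $TK/\ln K$ data symbols delivered per block.

The decoding delay, however, is very large, because a run must be long enough for most labels to recur. The scheme establishes a fundamental limit and is not proposed for direct implementation.

## IV. Outer-Bound

We prove Theorem 2. Only the average transmit power is used in this section.

**The bound $K/\eta_K$.** This is the degraded-receiver bound of [1], written out for block fading. Consider a code of $n$ blocks with rates $R_1,\dots,R_K$. Let $H^n$ denote all channel matrices, $Y_{[k]}^n$ the outputs of receivers $1,\dots,k$, and $W_{[i]}$ the first $i$ messages. Define

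$$g(k,i)=h\big(Y_{[k]}^n\mid W_{[i]},H^n\big)-nkT\log(\pi e).$$

Expand this by the chain rule over blocks. Future channel matrices can be dropped from each term, because they are independent of everything up to the current block. Conditioning each term on the current input shows that $g(k,i)\ge0$. The power constraint gives $g(1,0)\le nT\log(1+P)$.

Fano's inequality gives

$$nTR_k\le g(k,k-1)-g(k,k)+o(n).\tag{6}$$

Fix a block $b$, and condition on $\Omega=(W_{[k]},Y_{[k+1]}^{b-1},H^{b-1})$. The current channels and noises are independent of $(X[b],\Omega)$. Hence the pairs $(h_r[b],y_r[b])$ are conditionally exchangeable in $r$. Submodularity of differential entropy then gives

$$\frac{h\big(Y_{[k+1]}[b]\mid\Omega,H[b]\big)}{k+1}\le\frac{h\big(Y_{[k]}[b]\mid\Omega,H[b]\big)}k.$$

Remove the past outputs of receiver $k+1$ from the conditioning on the right, and sum over $b$. This yields

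$$\frac{g(k+1,k)}{k+1}\le\frac{g(k,k)}k.\tag{7}$$

Divide (6) by $k$ and sum over $k$. By (7), the sum telescopes to

$$\sum_{k=1}^K\frac{R_k}k\le\log(1+P).$$

The same inequality holds for every ordering of the receivers. Averaging over all orderings gives $\sum_kR_k\le(K/\eta_K)\log(1+P)$.

**The bound $T/4$.** Let all receivers cooperate. With one block regarded as one channel use, the result is a memoryless point-to-point channel, whose capacity is not increased by feedback [9].

By [6], this noncoherent Rayleigh channel has $M^*(1-M^*/T)$ degrees of freedom per symbol, where $M^*=\min\{M,K,\lfloor T/2\rfloor\}$. This is at most $T/4$. ∎

## V. Connections with Ergodic Alignment and Computation Broadcast

Combining time slots whose channel matrices are related is the idea of ergodic interference alignment, due to Nazer, Gastpar, Jafar and Vishwanath [10]. Their transmitters know the current state and repeat a symbol when the complementary state occurs. Kang and Choi [11] adapted this idea to delayed feedback and obtained $2K/(K+2)$ degrees of freedom in the interference channel.

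In Section III-C, matched blocks carry different items. A match does not complete decoding. It replaces the delivery problem by a smaller one of the same form, and iterating this step produces the harmonic cost.

The intermediate problems are instances of linear computation broadcast, in which each receiver knows some linear functions of the data and wants others. Yao and Jafar [12] used asymptotic alignment to show that generic side information lowers the broadcast cost even with arbitrarily many receivers. The independence of the group size in Section III-B is a similar effect. Here the side information must also be created over the channel, and its description must be paid for.

Lemma 3 and the first bound of Theorem 2 adapt arguments of [1]. The improvement in coherence time comes from Lemma 2 and from the point at which the scheme switches to it.

## VI. Conclusions

Forwarding the full channel matrix in every block is not an inherent cost of using outdated feedback. Once messages are wanted by many receivers, most antennas can be switched off at almost no cost in time, and their channels need not be described. This determines the sum degrees of freedom to first order for all $T\ge K^{3/2}$, with training and dissemination fully counted.

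When antennas and receivers are unlimited, the degrees of freedom lie between $c(T/\ln T)^{2/3}$ and $T/4$. The square-root law is therefore false. Whether the true exponent is $2/3$, $1$, or something in between is not resolved here.

## Appendix: Choice of Parameters

We use the inequalities

$$\sum_{i<j}i^{-1/2}\le2\sqrt j,\qquad\eta_n\le1+\ln n\ \ (n\ge1),\qquad\frac1{1-t}\le e^{2t}\ \ (0\le t\le\tfrac12).$$

*Proof of Corollary 1.* The upper bound follows from Theorem 2 and $\eta_K\ge\ln K$. For the lower bound, let $K$ be large and put

$$s=(\ln K)^{2/3},\qquad j=\lfloor\sqrt{sK}\rfloor,\qquad p=\lfloor K/j\rfloor,\qquad m_i=\left\lfloor(K-j)\min\Big\{1,\frac1s\sqrt{j/i}\Big\}\right\rfloor .$$

These satisfy the conditions of Theorem 1, and $m_i\le T/2$. We have

$$\sum_{i<j}m_i\le\frac{2jK}s\le\frac{2T}{\sqrt s},$$

so the product in (1) is $1+O(s^{-1/2})$.

Each $m_i$ is at least $\lfloor(K-j)/s\rfloor$, so rounding changes it by a factor $1-O(s/K)$. Hence

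$$\sum_{i<j}\frac1{i\,m_i}\le\frac{1+O(s/K)}{K-j}\sum_{i<j}\frac{1+s\sqrt{i/j}}i\le\frac{1+O(s/K)}{K-j}\,(1+\ln j+2s).$$

Next, $K-j\le jp\le K$ and $jp^2\le K^2/j=O(T/\sqrt s)$. The last term in the bracket of (1) is therefore at most

$$\big(1+O(s^{-1/2})\big)\frac{2+\ln p}{K-j}.$$

Since $\ln j+\ln p\le\ln K$, we conclude that

$$\frac1{\mathsf{DoF}}\le\big(1+O(s^{-1/2})\big)\frac{\ln K+2s+3}K=\Big(1+O\big((\ln K)^{-1/3}\big)\Big)\frac{\ln K}K.\qquad∎$$

*Proof of Corollary 2.* Let $x=\min\{K/\ln K,(T/\ln T)^{2/3}\}$. By (2), $\mathsf{DoF}\ge1/2$, so we may assume that $x$ exceeds a large absolute constant. Put $\ell=\ln x$. Then $x\ell\le K$ and $x^{3/2}\ell\le T$. Choose

$$p=\lfloor\sqrt x\rfloor,\qquad j=\lfloor\ell\sqrt x/2\rfloor,\qquad m_i=\left\lfloor x\min\big\{\ell/2,\sqrt{j/i}\big\}\right\rfloor .$$

We have $jp\le K$, $m_i+i\le x\ell\le K$, and $m_i,p\le T/2$, so Theorem 1 applies.

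Since $\sum_{i<j}m_i\le2xj\le T$, the product in (1) is at most $e^2$. Since $\eta_j=O(\ell)$,

$$\sum_{i<j}\frac1{i\,m_i}\le\frac2x\sum_{i<j}\frac1i\left(\frac2\ell+\sqrt{\frac ij}\right)=O(1/x).$$

Finally, $jp^2\le T/2$, $jp=\Theta(x\ell)$ and $1+\eta_{p-1}=O(\ell)$. The last term in the bracket of (1) is therefore also $O(1/x)$. All the constants are absolute, which proves the corollary. ∎
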